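\documentclass[a4paper]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\AP}{\mathsf{AP}}
\newcommand{\AX}{\forall\mathsf{X}\,}
\newcommand{\EX}{\exists\mathsf{X}\,}
\newcommand{\AF}{\forall\mathsf{F}\,}
\newcommand{\EGF}{\exists\mathsf{GF}\,}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\run}{\mathit{run}}
\newcommand{\st}{\mathit{step}}
\newcommand{\muc}{\mu_{\mathrm{c}}}
\newcommand{\muaf}{\mu_{\mathrm{af}}}
\newcommand{\muu}{\mu_{\mathrm{u}}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}

\title{The Fixpoint Logics of Abstraction Refinement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Abstraction refinement examines a large or infinite system through finer and finer finite abstractions. This paper determines the branching-time properties for which the process settles on the right answer. A property \emph{converges} if some rule for reading abstractions is correct on all sufficiently fine abstractions of every transition system. The rule need not be computable, and the property is only assumed to be invariant under bisimulation. The convergent properties are shown to be exactly
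1) those of the alternation-free $\mu$-calculus, for abstractions with hyper-transitions,
2) those of a fragment of the $\mu$-calculus containing CTL$^*$, for existential abstractions with ranking functions, and
3) those of the full modal $\mu$-calculus, when hyper-transitions and ranking functions are combined.
The properties for which each framework is a sound and complete proof method are determined as well. The bounds on convergence come from one construction, which refines a given abstraction until it has a mirror symmetry.
\end{abstract}

\section{Introduction}

Model checking reaches large or infinite systems by way of abstraction. The states are grouped into finitely many classes, the analysis is run on the classes, and classes are split if the outcome is inconclusive. For universal properties, this loop is well understood~\cite{CGJLV}. A general branching-time property, however, can change its truth value in both directions when classes are split. Piribauer and Zschuppe~\cite{PZ} describe these changes by a modal logic, in which $\Diamond$ ranges over some refinement and $\Box$ over all. One purpose they state is to learn how far abstraction refinement can be carried beyond universal properties. The present paper gives an exact answer for the main kinds of abstraction.

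\para{Abstractions.}
An \emph{existential abstraction} connects two classes whenever a transition connects two of their members. There are two established ways to enrich it. \emph{Hyper-transitions}~\cite{LX,SG04} also tell that every member of a class has a successor in one of several given classes. \emph{Ranking functions}~\cite{KP,Nam,FH} assign ordinals to states, and the abstraction tells how these values change along transitions. This exposes abstract cycles that no execution can follow forever. Using neither, one or both of these gives four \emph{frameworks}. In each, to refine is to split classes and, where allowed, to add ranking functions.

\para{Convergence and certification.}
A \emph{verdict} is any rule that looks at the part of an abstraction reachable from a class and answers yes or no. A property \emph{converges} if it has a verdict such that every system has an abstraction on all of whose refinements the answers are correct. This is the modal pattern $\Diamond\Box$. The property is \emph{certifiable} if, in addition, the answer yes is never wrong, however coarse the abstraction. The framework is then a sound and complete proof method for the property.

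\begin{example}
Let $\cT$ have states $0,1,2,\dots$ and transitions $n+1\to n$ and $0\to0$, with $p$ true only at $0$. All states satisfy $\AF p$. Any finite partition merges two positive numbers, so the existential abstraction has a cycle avoiding $p$. Thus $\AF p$ fails at some class, no matter how often we refine.

With hyper-transitions, we can compute the largest union of $p$-free classes in which every state has a successor in that union, and answer no exactly there. On any system, this verdict is correct once the partition separates the states satisfying $\AF p$ from the others. So $\AF p$ converges. The answer is only a guess, though: adding a looping state to the class $\{1,2,\dots\}$ of $\cT$ leaves the abstraction unchanged. The ranking function $\rho(n)=n$ turns the guess into a proof.
\end{example}

\para{Contributions.}
The definitions of convergence and certifiability mention no logic. Nevertheless, we show that each framework corresponds exactly to a fixpoint logic (Theorem~\ref{thm:main} and Table~\ref{tbl:overview}). For every bisimulation-invariant property, the following holds.
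\begin{enumerate}
\item It converges with hyper-transitions iff it is definable in the alternation-free $\mu$-calculus. This covers all of CTL, but not $\EGF p$.
\item It converges with ranking functions iff it is definable in the \emph{unmixed} $\mu$-calculus, where no recursion involves both $\forall\mathsf{X}$ and $\exists\mathsf{X}$. This covers all of CTL$^*$, but not reachability games.
\item It converges with both iff it is definable in the modal $\mu$-calculus. In this framework, every convergent property is certifiable.
\end{enumerate}
We also show that ordinary must-transitions add nothing to convergence under existential abstraction, with or without ranking functions.

The main work lies in the upper bounds, which have to extract a formula from an arbitrary verdict. We introduce \emph{overlays} for this purpose. An overlay lets one part of a system imitate the classes and ranks of another part. With enough overlays, an abstraction can be refined so that it has an automorphism exchanging true and imitated information, and no verdict can tell the two apart. Where imitation is impossible, the obstacle is expressed by a formula.

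\begin{table}[t]
\centering
\begin{tabular}{l|l|l}
framework & convergent properties & certifiable properties\\
\hline
existential & continuous $\mu$-calculus $\muc$ & universal safety formulas\\
hyper & alternation-free $\mu$-calculus $\muaf$ & safety formulas\\
ranked existential\ & unmixed $\mu$-calculus $\muu$ & universal $\mu$-calculus\\
ranked hyper & $\mu$-calculus & $\mu$-calculus
\end{tabular}
\vspace{6pt}
\caption{The logics of the four frameworks. All entries are exact.}
\label{tbl:overview}
\end{table}

\para{Related work.}
Dams and Namjoshi~\cite{DN04} showed that earlier frameworks for branching time are incomplete and gave a complete one, later recast in terms of tree automata~\cite{DN05}. Completeness by means of ranking functions is due to Kesten and Pnueli~\cite{KP} for linear time, and to Namjoshi~\cite{Nam} and Fecher and Huth~\cite{FH} for the $\mu$-calculus. Our lower bounds adapt these arguments, and our bound on certifiability uses the idea that an abstraction is an automaton. These works start from a logic and look for a framework. We start from a framework and determine everything that it can decide.

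Rooduijn and Venema~\cite{RV} proved that the continuous $\mu$-calculus is preserved by filtration, and suggested that it is maximal in this respect. Their theorem is the lower bound for convergence in the first row of Table~\ref{tbl:overview}. That row is the simplest instance of our argument and serves as a baseline for the other three.

The $\mu$-calculus is the bisimulation-invariant fragment of monadic second-order logic~\cite{JW}, and $\muaf$ and $\muc$ are those of its noetherian and weak variants~\cite{CFVZ}. These characterizations presuppose definability in a second-order logic, while ours presuppose no definability at all.

Several ingredients have precedents. Convergence is decision in the limit in the sense of Gold~\cite{Gold}. We record ranks as in size-change termination~\cite{LJB}, and Lemma~\ref{lem:realize} is a tree version of an argument on monotonicity constraints~\cite{BA}. The stagewise elimination in Section~\ref{sec:formulas} resembles separation proofs for tree automata~\cite{Rabin,SA}.

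\section{Preliminaries}

Background on the $\mu$-calculus, parity games and automata can be found in~\cite{AN,GTW}.

\para{Transition systems.}
Fix a finite set $\AP$ of atomic propositions. A \emph{transition system} $\cT$ has a non-empty set $S$ of states, a relation $\to$ in which every state has a successor, and a labeling $S\to2^{\AP}$. A \emph{property} is a class $L$ of pointed systems $(\cT,s)$ that is closed under bisimilarity. We write $s\in L$ if $\cT$ is clear.

For $n\ge1$, the \emph{$n$-expansion} of $(\cT,s_0)$ is the tree of all sequences $s_0(s_1,i_1)\dots(s_k,i_k)$ with $s_0\to s_1\to\dots\to s_k$ and $i_1,\dots,i_k\in\{1,\dots,n\}$. Such a node \emph{lies over} $s_k$. It has the label of $s_k$ and is bisimilar to $s_k$.

\para{Fixpoint logics.}
We use the equational form of the $\mu$-calculus. A \emph{block} consists of a finite set $V$ of variables, priorities $\Omega\colon V\to\mathbb N$, and for each $q\in V$ one equation
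\[
q=\psi,\qquad q=q'\wedge q'',\qquad q=q'\vee q'',\qquad q=\AX q'\qquad\text{or}\qquad q=\EX q'.
\]
Here $q',q''\in V$, and the \emph{test} $\psi$ is a formula constructed earlier. The evaluation game has positions $(s,q)\in S\times V$. Prover moves at $\vee$ and $\exists\mathsf X$, and Refuter at $\wedge$ and $\forall\mathsf X$. At a test $\psi$, Prover wins iff $s\vDash\psi$. She wins an infinite play iff the highest priority seen infinitely often is even. Every variable $q$ of a block is a formula, which holds at $s$ iff Prover wins from $(s,q)$.

A block is \emph{universal} if $\exists\mathsf X$ does not occur in its equations. It is a \emph{safety} block if all priorities are $0$. Closing $\AP$ under Boolean operations and
\begin{itemize}
\item all blocks gives the \emph{$\mu$-calculus},
\item safety blocks gives the \emph{alternation-free} $\mu$-calculus $\muaf$,
\item universal safety blocks gives the \emph{continuous} $\mu$-calculus $\muc$,
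\item universal blocks gives what we call the \emph{unmixed} $\mu$-calculus $\muu$.
\end{itemize}
As negation is available, the restrictions concern only what is mixed within one recursion. CTL is contained in $\muaf$. CTL$^*$ is contained in $\muu$, since a deterministic parity automaton for a path formula $\varphi$ yields a universal block for $\forall\varphi$.

A formula is \emph{flat} if it is a variable of a block with propositional tests. The flat formulas of the four logics form the last column of Table~\ref{tbl:overview}. For a finite set $\Sigma$ of formulas, the \emph{$\Sigma$-type} of a state is the set of formulas of $\Sigma$ true there. We write $s\equiv_\Sigma t$ for states of equal $\Sigma$-type.

\para{Progress measures.}
Consider a block with $d$ odd priorities and a map $\sigma\colon S\times V\to\Ord^d$, whose components are indexed by these priorities in decreasing order. A move from $(s,q)$ to $(t,q')$ is \emph{progressing} if, on the components with index at least $\Omega(q)$, the value $\sigma(t,q')$ is lexicographically at most $\sigma(s,q)$, and smaller if $\Omega(q)$ is odd. A set $W$ of positions is \emph{closed} for $\sigma$ if all tests in $W$ are true, each position of Prover in $W$ has a progressing move into $W$, and all moves of Refuter from $W$ are progressing and stay in $W$. We use the following standard fact~\cite{SE,EJ,Wal}: Prover wins from every position of a closed set, and her whole winning region is closed for some $\sigma$.

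\para{Abstractions and refinements.}
A \emph{ranking} of length $m$ is a map $\rho\colon S\to\Ord^m$. An \emph{annotation} $\alpha$ of $\cT$ consists of a finite partition of $S$ into equally labeled \emph{classes} and a finite family $(\rho_i)_{i\in I}$ of rankings. An annotation $\beta$ \emph{refines} $\alpha$ if its partition is at least as fine and its family includes that of $\alpha$. Any two annotations have a common refinement.

The \emph{step} of a transition $s\to t$ records, for each $i\in I$, the result ($<$, $=$ or $>$) of comparing any two of the entries of $\rho_i(s)$ and $\rho_i(t)$. Entries of different rankings are not compared. The \emph{arrow} of $s\to t$ is the pair of its step and the class of $t$. The \emph{profile} of $s$ is the set of arrows of the transitions leaving $s$. An abstraction is a finite object listing, for each class, its label and
\begin{itemize}
\item the union of its members' profiles (\emph{existential} abstraction),
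\item the union and the intersection of these profiles (\emph{modal} abstraction), or
\item the set of these profiles (\emph{hyper} abstraction).
\end{itemize}
Without rankings, the first is the usual quotient and the second has the may- and must-transitions of~\cite{LT}. The third determines the hyper-transitions of~\cite{SG04,SG06}.

A \emph{framework} uses either existential or hyper abstractions. It is \emph{ranked} if it allows all annotations, and \emph{unranked} if it requires $I=\emptyset$. Table~\ref{tbl:overview} assigns a logic to each framework: blocks have to be universal in the existential frameworks, and safety blocks in the unranked ones.

\section{The logic of an abstraction framework}

\subsection{Defining convergence}

The \emph{view} of a class $X$ is the part of the abstraction reachable from $X$, with $X$ distinguished. Two views are \emph{isomorphic} if they differ only in the names of the classes and of the indices in $I$.

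\begin{definition}
A \emph{verdict} is a map $v$ from views to $\{0,1\}$ that agrees on isomorphic views. We write $v_\beta(s)$ for its value on the view of the class of $s$ under the annotation $\beta$. Let $L$ be a property.
\begin{enumerate}
\item $L$ \emph{converges} if there is a verdict $v$ such that every system has an annotation $\alpha$ for which
\[
v_\beta(s)=1\iff s\in L\qquad\text{for all refinements $\beta$ of $\alpha$ and all states $s$.}
\]
\item $L$ is \emph{certifiable} if $v$ can moreover be chosen \emph{sound}, i.e., such that $v_\beta(s)=1$ implies $s\in L$ for all systems, annotations $\beta$ and states $s$.
\end{enumerate}
\end{definition}

\begin{example}
In the unranked existential framework, a finite system is its own finest abstraction. So the only possible verdict evaluates $L$ on the abstraction. Further, refinement of partitions is the relation $\rightsquigarrow^\equiv$ of~\cite{PZ}. Hence a formula $\Phi$ converges iff both $\Psi=\Phi$ and $\Psi=\neg\Phi$ have the following feature: whenever all initial states of a system satisfy $\Psi$, its finite abstractions satisfy $\Diamond\Box\Psi$ with respect to $\rightsquigarrow^\equiv$. As in~\cite{PZ}, any set of initial states is allowed here.
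\end{example}

\begin{theorem}\label{thm:main}
In each of the four frameworks, the following holds for every property $L$.
\begin{enumerate}
\item $L$ converges iff it is definable in the logic of the framework.
\item $L$ is certifiable iff it is definable by a flat formula of that logic.
\end{enumerate}
Replacing existential by modal abstractions does not change the convergent properties.
\end{theorem}

The theorem combines Proposition~\ref{prop:lower} with Theorems~\ref{thm:upper} and~\ref{thm:cert} below. It stays true if all systems are required to be finitely branching, or to be countable, because the systems built in the proofs inherit these restrictions.

\begin{remark}\label{rem:single}
It matters that one annotation serves all states. Let $L_n$ say that, on every path, $p$ first holds after exactly $n$ transitions. Each $L_n$ is certifiable by existential abstraction. So evaluating the union of the $L_n$ over all primes $n$ is eventually correct at each single state. Yet this union is not definable in the $\mu$-calculus.
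\end{remark}

\subsection{Lower bounds}

For a block, the verdict searches the abstraction for a closed set made of whole classes, using one of the rankings as progress measure. Such a set is found once the partition respects the variables of the block and a suitable measure has been added. Nested blocks are evaluated from the inside out. The proof is in Appendix~\ref{app:lower}.

\begin{proposition}\label{prop:lower}
In each framework, every formula of its logic converges and every flat formula of its logic is certifiable. The verdict is computable, and the partition of $\alpha$ can be taken to be $\equiv_\Sigma$ for a finite set $\Sigma$ that depends only on the formula.
\end{proposition}

\section{Upper bounds}

Fix a framework and let $\cL$ be its logic. Section~\ref{sec:overlays} shows how overlays make classes indistinguishable. Section~\ref{sec:formulas} shows that formulas of $\cL$ control where overlays exist. The bounds follow in Section~\ref{sec:bounds}.

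\subsection{Overlays}\label{sec:overlays}

\para{The test system.}
Let $\cX$ be a non-empty countable set of pointed systems. Its \emph{test system} $\cU$ is the disjoint union of the $n$-expansions of the members of $\cX$, for all $n\ge1$. These trees are the \emph{components} of $\cU$.

An annotation of $\cU$ is \emph{normal} if the class of a node $x$ determines the order among the entries of each $\rho_i(x)$, whether $x$ has a parent, and the step of the transition from the parent to $x$. A node has at most one parent, so every annotation has a normal refinement with the same rankings.

Fix a normal annotation $\alpha$. We call its classes \emph{colors}, denote their set by $C$, and write $c(x)$ for the color of $x$. For a color $a$ of non-root nodes, $\st(a)$ is the step that it determines. A sequence $a_0a_1\dots$ of colors is \emph{admissible} if
\begin{enumerate}
\item[(A1)] each pair $(a_k,a_{k+1})$ is the pair of colors of a transition of $\cU$, and
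\item[(A2)] it has no \emph{descending thread}.
\end{enumerate}
A descending thread consists of an index $i\in I$ and positions $j_k$ in the ranking $\rho_i$, for all $k$ from some point on. For all these $k$, $\st(a_{k+1})$ must say that entry $j_{k+1}$ of the target is at most entry $j_k$ of the source, and infinitely often it must say that it is smaller.

Since ordinals are well-founded, the colors along any path of $\cU$ are admissible. Condition (A2) is $\omega$-regular and independent of finite prefixes. It is void in the unranked frameworks.

\begin{definition}
An \emph{overlay} at a node $x$ is a map $g$ from the subtree of $x$ to $C$ such that each $g(y)$ has the label of $y$, and the values of $g$ along every branch are admissible. We write $\hat g(y)=(c(y),g(y))$.
\end{definition}

The steps that an overlay claims can be produced by actual ordinals. This is proved in Appendix~\ref{app:realize}.

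\begin{lemma}\label{lem:realize}
For every overlay $g$, there are rankings $(\rho'_i)_{i\in I}$ on its domain under which each transition $y\to z$ has the step $\st(g(z))$.
\end{lemma}

\para{Patterns.}
In the existential frameworks, the \emph{patterns} of an overlay $g$ are the pairs $(\hat g(y),\hat g(z))$ for the transitions $y\to z$ in its domain. In the hyper frameworks, they are the pairs $(\hat g(y),\{\hat g(z)\mid y\to z\})$ for the nodes $y$ in its domain. So patterns belong to a finite set $E_0$, which is $C^2\times C^2$ or $C^2\times 2^{C^2}$, respectively. The first entry of a pattern is its \emph{source}. The \emph{mirror image} $\bar e$ of $e\in E_0$ is obtained by replacing every pair of colors $(a,b)$ in $e$ by $(b,a)$. For $E\subseteq E_0$, an \emph{$E$-overlay} is an overlay with all its patterns in $E$.

We now set some components aside. First drop all $n$-expansions with $n<|C|^2$. Then consider the conditions ``the component contains an $E$-overlay that has the pattern $e$'', for $e\in E\subseteq E_0$. For each condition met by only finitely many of the remaining components, drop these components. There are finitely many conditions, so this second stage drops finitely many components. The rest, called $\cU'$, satisfies the following.
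\begin{enumerate}
\item[(U1)] $\cU'$ contains an expansion of every member of $\cX$.
\item[(U2)] Every component of $\cU'$ is an $n$-expansion with $n\ge|C|^2$.
\item[(U3)] If some $E$-overlay in $\cU'$ has the pattern $e$, then infinitely many components of $\cU'$ contain such an overlay.
\end{enumerate}

\begin{lemma}\label{lem:mirror}
Let $E\subseteq E_0$ be closed under mirror images, and let each $e\in E$ be a pattern of an $E$-overlay in $\cU'$. If $(a,b)$ is the source of a pattern in $E$, then $\alpha$ has a refinement $\beta$ with classes $X\subseteq a$ and $X'\subseteq b$ whose views are isomorphic. In the existential frameworks, the views in the modal abstraction are isomorphic as well.
\end{lemma}

\begin{proof}
We choose finitely many $E$-overlays and give each node in their domains a \emph{tag} in $\{0,1\}$. By (U3), the overlays can be chosen in distinct components.
\begin{itemize}
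\item In the hyper case, choose for each $e\in E$ an overlay with the pattern $e$. All tags are $0$.
\item In the existential case, choose for each $e\in E$ and all $\varepsilon,\varepsilon'\in\{0,1\}$ an overlay in which some transition $y\to z$ has the pattern $e$. Tag $y$ with $\varepsilon$, all children of $y$ with $\varepsilon'$, and the other nodes with $0$.
\end{itemize}
In $\beta$, a node $y$ in the domain of a chosen overlay $g$ is classified by $\hat g(y)$ and its tag. We call these classes \emph{doubled}. All other nodes are put into separate classes according to their colors. We keep the rankings $\rho_i$ and add rankings $\rho_i'$, given by Lemma~\ref{lem:realize} on the chosen domains and equal to $0$ elsewhere. Then $\beta$ refines $\alpha$, and it is unranked if $\alpha$ is.

The domains are closed under children, so only doubled classes are reachable from doubled classes. Every node has a child. Hence the pairs of colors that index doubled classes are exactly the sources of patterns in $E$. A transition from a doubled class to a class indexed by $(a',b')$ has the step $\st(a')$ under $(\rho_i)_{i\in I}$ and the step $\st(b')$ under $(\rho_i')_{i\in I}$.

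In the hyper case, the profiles of the class indexed by $\zeta\in C^2$ are therefore exactly those given by the patterns $(\zeta,Z)\in E$. In the existential case, there is an arrow from $(\zeta,\varepsilon)$ to $(\zeta',\varepsilon')$ iff $(\zeta,\zeta')\in E$. In that case, each doubled class also has a member whose children are all tagged $0$ and a member whose children are all tagged $1$. So the intersection of its profiles is empty.

Now exchange the two colors in the index of every doubled class, and exchange each $\rho_i$ with $\rho_i'$. This preserves labels, because the two colors have the same label. As $E$ is closed under mirror images, it is an automorphism of the doubled part of the abstraction. It maps the class $X$ with index $(a,b)$ and tag $0$ to the class $X'$ with index $(b,a)$ and tag $0$. We have $X\subseteq a$ and $X'\subseteq b$.
\qed
\end{proof}

\subsection{From formulas to overlays}\label{sec:formulas}

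\para{Matches.}
Let $\Sigma$ be a finite set with $\AP\subseteq\Sigma\subseteq\cL$. A \emph{$\Sigma$-match} consists of nodes $x\equiv_\Sigma x'$ of $\cU'$ and the following further data.
\begin{itemize}
\item In the existential frameworks, there are children $y$ of $x$ and $y'$ of $x'$ with $y\equiv_\Sigma y'$. The pattern of the match is $\big((c(x),c(x')),(c(y),c(y'))\big)$.
\item In the hyper frameworks, there are maps $\pi$ from the children of $x$ to those of $x'$ and $\pi'$ in the opposite direction. Both preserve $\Sigma$-types, and they induce the same set of pairs of colors:
\[
Z=\{(c(y),c(\pi y))\mid x\to y\}=\{(c(\pi'y'),c(y'))\mid x'\to y'\}.
\]
The pattern of the match is $\big((c(x),c(x')),Z\big)$.
\end{itemize}
Exchanging the roles of $x$ and $x'$ gives a match with the mirrored pattern.

The \emph{$\Sigma$-kind} of a node is the pair of its color and its $\Sigma$-type. Let $\Gamma$ be the finite set of $\Sigma$-kinds that occur in $\cU'$.

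\begin{lemma}\label{lem:run}
There are formulas $\run_\gamma\in\cL$, for $\gamma\in\Gamma$, such that the following holds.
\begin{enumerate}
\item[(a)] Every node of $\cU'$ of kind $\gamma$ satisfies $\run_\gamma$.
\item[(b)] If a node $x$ of $\cU'$ satisfies $\run_\gamma$, then there is an overlay $g$ at $x$ such that $g(x)$ is the color of $\gamma$ and all patterns of $g$ are patterns of $\Sigma$-matches.
\end{enumerate}
The formulas are variables of one block, whose tests are Boolean combinations of formulas in $\Sigma$.
\end{lemma}

\begin{proof}
For a node $u$ of $\cU'$, let $N(u)$ be the set of kinds of its children. Let $N^*(u)$ be the set of kinds shared by at least $|C|$ of its children.

We define a game on an arbitrary system. In position $(s,\gamma)$, Prover loses unless $s$ has the $\Sigma$-type of $\gamma$. Otherwise, the next position $(t,\delta)$ is chosen as follows.
\begin{itemize}
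\item In the existential case, Refuter picks a successor $t$ of $s$. Prover picks a kind $\delta$ that belongs to $N(u)$ for some $u$ of kind $\gamma$.
\item In the hyper case, Prover first picks a node $u$ of kind $\gamma$. Then either Refuter picks a successor $t$ of $s$ and Prover picks $\delta\in N^*(u)$, or Refuter picks $\delta\in N(u)$ and Prover picks a successor $t$ of $s$.
\end{itemize}
The colors of the kinds in a play satisfy (A1). Prover wins an infinite play iff they also satisfy (A2). Let $\run_\gamma$ hold at $s$ iff she wins from $(s,\gamma)$.

Only the sets $N(u)$ and $N^*(u)$ matter in the choice of $u$, so all choices other than those of successors are finite. Taking the product with a deterministic parity automaton for (A2) turns the game into a block. In the existential case, Prover never picks a successor, so the block is universal. In the unranked case, she wins all infinite plays, so it is a safety block. Hence $\run_\gamma\in\cL$.

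(a) In the existential case, Prover always answers with the actual kind of $t$. In the hyper case, she maintains a node $u$ of $\cU'$ that has the current kind and is bisimilar to the current state, beginning with the given node. She picks this $u$. Suppose Refuter picks $t$. By (U2), at least $|C|^2$ children of $u$ are bisimilar to $t$. They have the same $\Sigma$-type, so at least $|C|$ of them have the same kind. Prover answers with this kind and continues with one of these children. If Refuter picks $\delta$, she continues with a child of $u$ of kind $\delta$ and picks a successor $t$ bisimilar to it. In both frameworks, the colors of the play are those of a path in $\cU'$, so she wins.

(b) Let the component of $x$ be an expansion of $\cT$, and let $x$ lie over $s$. Fix a winning strategy from $(s,\gamma)$ in the game on $\cT$. We assign kinds $h(y)$ to the subtree of $x$ from the top down, starting with $h(x)=\gamma$. We do so in such a way that every branch, together with its kinds, lies over a play following the strategy. Then each $y$ has the $\Sigma$-type of $h(y)$, and the colors $g(y)$ of the kinds $h(y)$ form an overlay.

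In the existential case, $h(z)$ is the strategy's answer to the state under $z$. For each transition $y\to z$, there is then a transition of $\cU'$ from kind $h(y)$ to kind $h(z)$. The two transitions form a $\Sigma$-match with the pattern $(\hat g(y),\hat g(z))$.

In the hyper case, let $u$ be the node that the strategy picks at $y$. For each $\delta\in N(u)$, the strategy provides a successor state $t_\delta$, which has the $\Sigma$-type of $\delta$. At most $|C|$ kinds have the same type, and $y$ has at least $|C|$ children over each $t_\delta$. So we can choose distinct children $z_\delta$ over $t_\delta$ and put $h(z_\delta)=\delta$. Every other child $z$ of $y$ receives the kind $h(z)\in N^*(u)$ with which the strategy answers the state under $z$.

It remains to match $y$ with $u$. Let $\pi z$ be any child of $u$ of kind $h(z)$. For $\delta\in N(u)$, let $Y_\delta$ be the non-empty set of children $z$ of $y$ with $h(z)=\delta$. If $\delta\notin N^*(u)$, then $Y_\delta$ is a singleton. Otherwise, $u$ has at least $|C|$ children of kind $\delta$. In both cases, we can let $\pi'$ map the children of $u$ of kind $\delta$ into $Y_\delta$ so that every color occurring in $Y_\delta$ is hit. Then $\pi$ and $\pi'$ preserve $\Sigma$-types, and both induce the set $\{\hat g(z)\mid y\to z\}$. This is a $\Sigma$-match whose pattern is that of $g$ at $y$.
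\qed
\end{proof}

\para{Elimination.}
Starting from the set $E_0$ of all patterns, define
\[
E_{k+1}=\{e\mid \text{each of $e$ and $\bar e$ is a pattern of some $E_k$-overlay in $\cU'$}\}.
\]
These sets are closed under mirror images, and $E_{k+1}\subseteq E_k$. In parallel, let $\Sigma_0=\AP$, and obtain $\Sigma_{k+1}$ from $\Sigma_k$ by adding the formulas $\run_\gamma$ that Lemma~\ref{lem:run} provides for $\Sigma_k$.

\begin{lemma}\label{lem:invariant}
The pattern of every $\Sigma_k$-match lies in $E_k$.
\end{lemma}

\begin{proof}
The case $k=0$ is trivial. Assume the claim for $k$, and consider a $\Sigma_{k+1}$-match of $x$ and $x'$ with pattern $e$. It is also a $\Sigma_k$-match, so $e\in E_k$.

We first observe that, for any nodes $w\equiv_{\Sigma_{k+1}}w'$ of $\cU'$,
\begin{equation}\label{eq:imitate}
\text{there is an $E_k$-overlay $g$ at $w$ with $g(w)=c(w')$.}
\end{equation}
Indeed, let $\gamma$ be the $\Sigma_k$-kind of $w'$. By Lemma~\ref{lem:run}(a), $w'$ satisfies $\run_\gamma$, and hence so does $w$. Now apply Lemma~\ref{lem:run}(b) and the induction hypothesis.

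In the existential case, let $y,y'$ be the children in the match. Take the overlay given by~\eqref{eq:imitate} for $x,x'$, and replace it on the subtree of $y$ by the one for $y,y'$. In the hyper case, put $g(x)=c(x')$ and use, on the subtree of each child $y$ of $x$, the overlay for $y,\pi y$.

In both cases, the result is an overlay at $x$. Condition (A1) holds at the junctions because they copy transitions leaving $x'$, and (A2) is independent of prefixes. The overlay has the pattern $e$ at the junction, and its other patterns lie in $E_k$. So $e$ is a pattern of an $E_k$-overlay. Exchanging $x$ and $x'$ shows the same for $\bar e$. Thus $e\in E_{k+1}$.
\qed
\end{proof}

\subsection{Upper bounds}\label{sec:bounds}

\begin{theorem}\label{thm:upper}
Every convergent property is definable in $\cL$. In the existential frameworks, this also holds for properties that converge under modal abstraction.
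\end{theorem}

\begin{proof}
Let $L$ converge with the verdict $v$, and suppose that no formula of $\cL$ defines it. For each $\chi\in\cL$, choose a pointed system on which $\chi$ and $L$ disagree. As $\cL$ is countable, these systems form a countable set $\cX$. Let $\cU$ be its test system. Take a normal annotation $\alpha$ of $\cU$ such that $v$ is correct on all refinements of $\alpha$. In particular, each color is contained in $L$ or disjoint from $L$.

Since $E_0$ is finite, there is an $m$ with $E_{m+1}=E_m$. The set $E=E_m$ satisfies the assumptions of Lemma~\ref{lem:mirror}. Let $x\equiv_{\Sigma_{m+1}}x'$ be nodes of $\cU'$. By~\eqref{eq:imitate}, the pair $(c(x),c(x'))$ is the source of a pattern in $E$. So some refinement of $\alpha$ has classes $X\subseteq c(x)$ and $X'\subseteq c(x')$ with isomorphic views. The verdict gives the same answer on both, and it is correct on both. Therefore $x\in L$ iff $x'\in L$.

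Consequently, $L$ agrees on $\cU'$ with a Boolean combination $\chi\in\cL$ of formulas from $\Sigma_{m+1}$. By (U1), $\cU'$ contains an expansion of the system chosen for $\chi$. Both $L$ and $\chi$ are invariant under bisimulation, so they disagree at its root. This is a contradiction.
\qed
\end{proof}

\begin{theorem}\label{thm:cert}
Every certifiable property is definable by a flat formula of $\cL$.
\end{theorem}

\begin{proof}
Let $v$ be a sound verdict with which $L$ converges, and suppose that no flat formula defines $L$. Choose $\cX$, $\cU$ and $\alpha$ as in the previous proof, now with one system for each flat formula. Apply Lemma~\ref{lem:run} with $\Sigma=\AP$, so that kinds are just colors. Let $\chi$ be the disjunction of the formulas $\run_a$ with $a\subseteq L$. It can be written as a flat formula. By Lemma~\ref{lem:run}(a), all nodes of $\cU'$ in $L$ satisfy $\chi$.

Conversely, let a node $x$ of $\cU'$ satisfy $\run_a$ with $a\subseteq L$. Let $g$ be the overlay from Lemma~\ref{lem:run}(b). Add a disjoint copy of the subtree of $x$ to $\cU$. Put the copy of each node $y$ into the class $g(y)$, and give it the ranks from Lemma~\ref{lem:realize}. The patterns of $g$ come from matches. So every arrow of a new state (in the existential case) or its whole profile (in the hyper case) was already listed for its class. The abstraction is therefore unchanged, and $v$ still answers $1$ on the class $a$. By soundness, the copy of $x$ is in $L$, and hence so is $x$.

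Thus $\chi$ agrees with $L$ on $\cU'$, which contradicts (U1).
\qed
\end{proof}

For properties in the $\mu$-calculus, a single system exhibits all failures of convergence. Let $\cU_0$ be the test system of all finite pointed systems, taken up to isomorphism. It is countable and finitely branching.

\begin{corollary}
If a formula of the $\mu$-calculus has no equivalent in $\cL$, then for every verdict $v$, every annotation of $\cU_0$ has a refinement on which $v$ is wrong at some state.
\end{corollary}

\begin{proof}
Inequivalent formulas of the $\mu$-calculus disagree on a finite system~\cite{Kozen}. So the proof of Theorem~\ref{thm:upper} applies with $\cU=\cU_0$.
\qed
\end{proof}

Finally, neither enrichment can replace the other. The proof is in Appendix~\ref{app:strict}.

\begin{proposition}\label{prop:strict}
The property $\EGF p$ converges in the ranked existential framework, but not in the unranked hyper framework. For the reachability game $\mu Z.\,p\vee\EX\AX Z$, it is the other way round. Hence the four frameworks have four different classes of convergent properties.
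\end{proposition}

\section{Conclusion}

We determined the convergent and the certifiable properties of four abstraction frameworks. In each case, certification corresponds to a single block of fixpoint equations, and convergence to nesting such blocks with negation. Hyper-transitions are needed exactly when a recursion has to mix the two path quantifiers. For convergence, ranking functions are needed exactly when least and greatest fixpoints have to alternate.

Two questions remain. Remark~\ref{rem:single} shows that Theorem~\ref{thm:main} fails for arbitrary properties if convergence is required only at one state at a time. We do not know whether it holds in that form for properties of the $\mu$-calculus. Also, the proof of Lemma~\ref{lem:mirror} uses that entries of different rankings are not compared, and we have not determined what converges if they are.

\para{Discussion of the results.}
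On the positive side, abstraction refinement extends well beyond universal properties if answers in the limit are accepted. All of CTL converges with hyper-transitions, and all of CTL$^*$ converges with existential abstraction and rankings. Convergence alone does not tell when the limit has been reached, however. Definite answers require certifiability.

On the negative side, the bounds hold for all verdicts and all choices of partitions and rankings. No better way of reading an abstraction or of choosing predicates can overcome them. Whenever a property converges at all, it does so with a computable verdict and with a list of predicates that is independent of the system. Even arbitrary ordinal-valued rankings, read by a non-computable verdict, decide nothing outside the $\mu$-calculus.

The results also bear on the control statements of~\cite{PZ}. Annotations ordered by refinement form a directed frame, on which the answer of a convergent verdict at a given state is eventually constant. Such an answer satisfies $\Box\Diamond p\to\Diamond\Box p$ and is never a switch. This applies to formulas built from next-step operators alone, such as the switches used in~\cite{PZ} for finite abstractions. Transferring that construction from $\rightsquigarrow$ to $\rightsquigarrow^\equiv$, as a remark there proposes, therefore requires switches outside $\muc$.

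\appendix

\section{Proof of the lower bounds}\label{app:lower}

We prove Proposition~\ref{prop:lower} by induction on the formula. An atomic proposition is read off the label. For a Boolean combination, we combine the verdicts and take a common refinement of the annotations.

Let the formula be a variable $q_0$ of a block with variable set $V$ and $d$ odd priorities. After ordering $V$, a map $\sigma\colon S\times V\to\Ord^d$ is the same as a ranking of length $d\,|V|$. For a safety block, $d=0$ and no ranking is needed.

Given the view of a class $X$, the verdict tries all rankings $\sigma$ of this length in the annotation, and all sets $W$ of pairs $(Y,q)$ with $Y$ a class of the view and $q\in V$. We regard $W$ as the set of positions $(s,q)$ with $s\in Y$ and $(Y,q)\in W$. Whether $W$ is closed for $\sigma$ is checked for each $(Y,q)\in W$ as follows.
\begin{itemize}
\item For a test, apply its verdict to the view of $Y$, which is part of the given view.
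\item For $\wedge$ and $\vee$, the condition at $s\in Y$ depends only on $W$ and on the order among the entries of $\sigma$ at $s$. Every state has a successor, so the orders occurring in $Y$ are exactly those shown in the arrows of $Y$.
\item For $q=\AX q'$, every arrow of $Y$ must lead to a class $Y'$ with $(Y',q')\in W$, and its step must show that the move is progressing.
\item For $q=\EX q'$, every profile of $Y$ must contain such an arrow. This case occurs only in the hyper frameworks, where the profiles are available.
\end{itemize}
The verdict answers $1$ iff the check succeeds for some $\sigma$ and some $W$ containing $(X,q_0)$. This is a finite search and is invariant under isomorphism.

Given a system, take an annotation from which on the verdicts for the tests are correct. Refine it by the truth values of all $q\in V$. If $d>0$, add a measure $\sigma$ for which Prover's winning region is closed. Consider any further refinement. If the verdict answers $1$ on $X$, then it has found a closed set, so $q_0$ holds throughout $X$. Conversely, if $q_0$ holds in $X$, then the winning region restricted to the classes of the view passes the check with $\sigma$. So the verdict is correct.

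The partition used is given by the truth values of the atomic propositions and of the variables of all blocks in the formula. For a flat formula, the tests are evaluated correctly under every annotation, so the verdict is sound.
\qed

\section{Proof of Lemma \ref{lem:realize}}\label{app:realize}

The rankings can be treated one at a time, so fix $i\in I$. A \emph{point} is a pair of a node in the domain of $g$ and a position in $\rho_i$. For each transition $y\to z$, the step $\st(g(z))$ puts a total preorder on the points of $y$ and $z$. By (A1) and normality, all transitions incident with a node $y$ induce the same preorder on the points of $y$, namely the one determined by $g(y)$.

A \emph{link} is an inequality $u\ge u'$ in the preorder of some transition. It is \emph{strict} if $u>u'$. A \emph{chain} is a sequence of points in which each point is linked to the next.

\medskip\noindent
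\emph{Claim.} If a finite chain starts and ends in the same node $y$, then its first point is linked to its last point. This link is strict if the chain has a strict link.

\medskip
We use induction on the length. Chains with at most one link need no argument. If an inner point lies in $y$, split the chain there and use transitivity in $y$. Otherwise, since the domain is a tree, the second and the second-to-last point lie in the same neighbor $z$ of $y$. By induction, the part between them can be replaced by one link in $z$. The three remaining links belong to the preorder of the transition between $y$ and $z$, and transitivity proves the claim.

Suppose now that some infinite chain has infinitely many strict links. By the claim, no point recurs after a strict link. So every point occurs finitely often, and every node is visited finitely often. Let $y_0$ be the visited node closest to the root. After its last visit to $y_k$, the chain enters a child $y_{k+1}$ and stays in the subtree of that child. This defines a path $y_0y_1\dots$.

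Let $u_k$ be the last point of the chain in $y_k$. From $u_k$, the chain moves to a point of $y_{k+1}$ and later reaches $u_{k+1}$. By the claim, $u_k\ge u_{k+1}$ holds in the preorder of $y_k\to y_{k+1}$, and strictly so if there is a strict link in between. Hence the points $u_k$ form a descending thread, contrary to (A2).

Write $u\succ u'$ if there is a chain from $u$ to $u'$ with a strict link. We have shown that $\succ$ has no infinite descending sequence. So we can define ordinals
\[
r(u)=\sup\{r(u')+1\mid u\succ u'\}.
\]
A link $u\ge u'$ implies $r(u)\ge r(u')$, and a strict link implies $r(u)>r(u')$. The preorder of each transition is total, so $r$ reproduces it exactly. Let $\rho_i'(y)$ be the tuple of the values of $r$ on the points of $y$.
\qed

\section{Proof of Proposition \ref{prop:strict}}\label{app:strict}

By Theorem~\ref{thm:main}, we have to compare $\muaf$ and $\muu$. The property $\EGF p$ belongs to CTL$^*$ and hence to $\muu$. It is known not to be definable in $\muaf$, already on binary trees~\cite{Rabin,AN}.

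The formula $\Phi=\mu Z.\,p\vee\EX\AX Z$ is the negation of a safety formula, so it lies in $\muaf$. To see that it has no equivalent in $\muu$, we use nested simulations~\cite{GV}. Write $s\equiv_d t$ if $s$ and $t$ agree on all formulas of $\muu$ in which blocks are nested to depth at most $d$. Two facts follow from the evaluation games.
\begin{enumerate}
\item If $s$ and $t$ have the same label and their successors meet the same $\equiv_d$-classes, then $s\equiv_d t$. Indeed, by induction on the formula, the games from $s$ and $t$ coincide up to the first transition, and the winner from then on depends only on the class of the successor.
\item If $s$ and $t$ simulate each other by simulations contained in $\equiv_d$, then $s\equiv_{d+1}t$. Indeed, in a universal block only Refuter picks successors. Prover can follow his choices along a simulation and copy her strategy.
\end{enumerate}
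Consider the system with states $t_n,f_n,a_n,b_n$ for $n\ge0$, where $p$ holds only at $t_0$. The states $t_0$ and $f_0$ have self-loops, and the other transitions are
\[
a_n\to t_n,\quad b_n\to t_n,\quad b_n\to f_n,\quad t_{n+1}\to a_n,\quad t_{n+1}\to b_n,\quad f_{n+1}\to b_n.
\]
By induction, $\Phi$ holds at every $t_n$ and at no $f_n$.

We show $t_n\equiv_{n-1}f_n$ for all $n\ge1$. For $n=1$, the labels agree. Assume the statement for $n$. The first fact gives $a_n\equiv_{n-1}b_n$ and then $t_{n+1}\equiv_{n-1}f_{n+1}$. The identity together with the pairs $(t_{n+1},f_{n+1})$ and $(a_n,b_n)$ is a simulation. So is the identity together with the pair $(f_{n+1},t_{n+1})$. Both are contained in $\equiv_{n-1}$, so the second fact gives $t_{n+1}\equiv_n f_{n+1}$. Hence no formula of $\muu$ is equivalent to $\Phi$.

Thus $\muaf$ and $\muu$ are incomparable. Both contain $\muc$ and are contained in the $\mu$-calculus, so all four logics differ in expressive power.
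\qed

\end{document}
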